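# The pre-Gaussian central limit theorem without knowledge of the distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelson and Zinn proved that a modified empirical process satisfies the central limit theorem (CLT) whenever the limiting Gaussian process is continuous. Their modification is built from the $L_2$ distances of the unknown law. We remove this dependence in every separable Banach lattice of finite cotype. There, one estimator satisfies both the CLT and a sub-Gaussian deviation bound for all pre-Gaussian laws. Finite cotype is necessary. Outside lattices it is not sufficient, even for bounded data with known covariance. For $d$ arbitrary functions, the exact price of not knowing the distances is of order $\sqrt{\log d/\log\log d}$.

## 1. Introduction

Throughout, $c,C$ denote positive absolute constants. A random vector $X$ in a separable Banach space $B$ is *pre-Gaussian* if it has weak second moments, a Pettis mean $\mu$, and the same covariance as a centred Gaussian vector $G$ in $B$. Put
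$$w=\mathbb E\|G\|,\qquad \sigma^2=\sup_{\|f\|_{B^*}\le1}\operatorname{Var}f(X).$$
For a function class $F$, put $\sigma^2=\sup_{f\in F}\operatorname{Var}_Pf$, and let $G_P$ be the centred Gaussian process with covariance $\operatorname{Cov}_P(f,g)$. Estimators are measurable functions of an i.i.d. sample of size $n$.

### Previous results

The sample mean satisfies the CLT for all pre-Gaussian laws exactly when $B$ has cotype 2 [LT, Ch. 10]. The best results I know for other estimators are the following.

* **With knowledge of the law.** Mendelson and Zinn [MZ, Theorems 2.3 and 2.7] obtain the CLT and the Gaussian-width rate for arbitrary pre-Gaussian classes, using the true $L_2(P)$ distances. Bartl and Mendelson [BM] obtain a sub-Gaussian deviation bound, given a metric equivalent to the $L_2(P)$ metric.
* **Without such knowledge.** Lugosi and Mendelson [LM1], Depersin and Lecué [DL], and Oliveira and Resende [OR] treat general norms. Their bounds contain $\mathbb E\|\bar X_n-\mu\|$ in place of $w/\sqrt n$. This term can be infinite for a pre-Gaussian law in $\ell_p$, $p>2$.
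* **In $\ell_p^d$.** Aden-Ali, Cherapanamjeri, Høgsgaard, Larsen and Zhivotovskiy [A+] determine the minimax *expected* error under identity covariance, using coordinatewise median of means. They solve the high-probability problem for $p=\infty$ and leave it open for $2<p<\infty$.

### New results

A Banach lattice is *$q$-concave with constant $M$* if $(\sum\|z_i\|^q)^{1/q}\le M\|(\sum|z_i|^q)^{1/q}\|$ for all finite families. It has finite cotype if and only if it is $q$-concave for some $q<\infty$ [LTz, §1.f]. Examples are $L_p$ and $L_p(L_r)$ with $1\le p,r<\infty$.

**Theorem A.** *For a separable Banach lattice $B$, the following are equivalent.*

1. *$B$ has finite cotype.*
2. *There are estimators with $\sqrt n(\hat\mu_n-\mu)\Rightarrow G$ in $B$ for every pre-Gaussian law.*
3. *There are estimators and positive numbers $r_n\to0$ with $\|\hat\mu_n-\mu\|=O_P(r_n)$ for every boundedly supported pre-Gaussian law.*

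*Moreover, let $B$ be $q$-concave with constant $M$, where $q\ge2$. Let $0<\delta\le1/2$, $0\le\epsilon\le1/32$ and $n\ge C(q+\log(1/\delta))$. There is an estimator, depending only on $B,q,n,\delta,\epsilon$, such that for every pre-Gaussian law, with probability at least $1-\delta$,*
$$\|\hat\mu_n-\mu\|\le C\left(M\|s\|\sqrt{\frac qn}+\sigma\sqrt{\frac{\log(1/\delta)}n}+\sigma\sqrt\epsilon\right),\tag{1}$$
*even if an adversary replaces up to $\epsilon n$ observations. Here $s=\sqrt{\pi/2}\,\mathbb E|G|\in B$ is the coordinatewise standard deviation, and $\|s\|\le\sqrt{\pi/2}\,w$. For $\epsilon=0$ and fixed $\delta$, this same estimator satisfies statement 2.*

For example, let $2\le p\le\infty$, $\bar p=\min\{p,\max(2,\log d)\}$, and $\operatorname{Cov}X\preceq I_d$. Applying (1) in $\ell_{\bar p}^d$ gives
$$\|\hat\mu_n-\mu\|_p\le C\,\frac{\sqrt{\bar p}\,d^{1/\bar p}+\sqrt{\log(1/\delta)}}{\sqrt n}.$$
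By Anderson's lemma, this order cannot be improved even for Gaussian data. This answers the high-probability question of [A+] throughout the range $n\ge C(\bar p+\log(1/\delta))$.

Neither finite cotype nor the lattice hypothesis can be dropped, even if the limit law is known.

**Theorem B.** *(a) Let $B$ be a separable Banach space without finite cotype, and let $0<r_n\to0$. There is a family of laws on a ball of $B$, all having the covariance of one Gaussian vector, with the following property. For every sequence of estimators, $\|\hat\mu_n-\mu\|=O_P(r_n)$ fails for some law in the family.*

*(b) The same holds with $r_n=n^{-1/2}$ in some separable uniformly convex space that has cotype $q$ for every $q>2$.*

Let $\kappa_n(B)$ be the infimum of those $\kappa$ for which some estimator has error at most $\kappa w/\sqrt n$, with probability at least $2/3$, under every pre-Gaussian law. The space $\ell_\infty^d$ represents an arbitrary class of $d$ functions.

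**Theorem C.** *For $d\ge C$ and $n\ge C\log d/\log\log d$,*
$$\kappa_n(\ell_\infty^d)\asymp\sqrt{\log d/\log\log d}.$$
*For $q\ge3$ and $n\ge Cq$, we have $\kappa_n(\ell_q)\asymp\sqrt q$.*

So arbitrary classes require some prior information. A chaining scheme is enough, without any distances. Let $F_l\subset F$ satisfy $|F_0|=1$ and $|F_l|\le2^{2^l}$, let $\pi_l:F\to F_l$ be any maps, and put
$$\gamma_j(P)=\sup_{f\in F}\sum_{l\ge j}2^{l/2}\|f-\pi_lf\|_{L_2(P)}.$$

**Theorem D.** *For $0<\delta\le1/2$ and $n\ge C\log(1/\delta)$, there is an estimator $\hat P_n$, depending only on $(\pi_l),n,\delta$, such that for every $P$ with $F\subset L_2(P)$, with probability at least $1-\delta$,*
$$\sup_{f\in F}|\hat P_nf-Pf|\le C\,\frac{\gamma_0(P)+\sigma\sqrt{\log(1/\delta)}}{\sqrt n}.$$
*For fixed $\delta$, $\sqrt n(\hat P_n-P)\Rightarrow G_P$ in $\ell_\infty(F)$ whenever $\gamma_j(P)\to0$.*

If $F$ is pre-Gaussian for a reference law $\lambda$ in the sense of [MZ], Talagrand's theorem [MZ, Theorem 1.7] supplies maps with $\gamma_j(\lambda)\to0$. The CLT of [MZ] concerns $P=\lambda$. Theorem D gives it simultaneously for all $P$ with bounded density with respect to $\lambda$. The deviation bound in Theorem D is implicit in the argument of [BM]; the addition is the CLT for the same estimator.

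## 2. A general theorem

Theorem D and the positive part of Theorem A are special cases of one result.

Let $E$ be a separable order continuous Banach function space on a $\sigma$-finite measure space $(T,\nu)$. Thus the norm is monotone in $|z|$, dominated convergence holds in $E$, and continuous functionals are integrals against functions [LTz, §1.b]. We identify random elements of $E$ with jointly measurable random fields. Statements about $t\in T$ are meant almost everywhere.

Let $k:T\to\{2,3,\dots\}$ be measurable. Assume that for some $M\ge1$, every random element $\xi$ of $E$ and every $h\in E$,
$$\|\xi(t)\|_{L_{k(t)}}\le h(t)\ \text{ for all }t\quad\Longrightarrow\quad\mathbb E\|\xi\|\le M\|h\|.\tag{2}$$

Let $\Omega$ be the sample space. Let $x:\Omega\times T\to\mathbb R$ be measurable, with $x(\omega)1_{\{k\le l\}}\in E$ for all $\omega$ and $l$. To each $f\in F$ attach a functional $\phi_f$ in the unit ball of $E^*$, and write $\|z\|_F=\sup_f|\phi_f(z)|$.

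Call a law $P$ on $\Omega$ *regular* if:

* the mean $\mu(t)$ and standard deviation $s(t)$ of $x(\cdot,t)$ exist, and $\sqrt k\,\mu,\ \sqrt k\,s\in E$;
* for each $f\in F$, $\phi_f(x1_{\{k\le l\}})\to f$ in $L_2(P)$ as $l\to\infty$.

Then $Pf=\phi_f(\mu)$. Set
$$T_n=\{k\le n/16\},\qquad\Lambda=M\|\sqrt k\,s\|+\|\sqrt k\,\mu1_{T\setminus T_n}\|.$$

**Theorem 1.** *For integers $1\le K\le n/8$, there is an $E$-valued estimator $\hat m$, not depending on $P$, such that $\hat P_nf=\phi_f(\hat m)$ has the following properties for every regular $P$.*

*(a) With probability at least $1-6e^{-cK}$,*
$$\sup_f|\hat P_nf-Pf|\le C(\Lambda+\sigma\sqrt K)/\sqrt n,$$
*even if up to $K/2$ observations are replaced arbitrarily.*

*(b) For fixed $K$, $\sqrt n(\hat P_n-P)$ converges weakly in $\ell_\infty(F)$ to a tight version of $G_P$.*

### The estimator

The right truncation level at coordinate $t$ is $s(t)\sqrt{n/k(t)}$, as in [MZ], but both this level and the centre are unknown. We therefore search over all decompositions of the data into a bounded part and a coordinatewise sparse part. The main point, Lemma 2, is that any two cheap decompositions have nearly the same centre.

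For a finite real sequence $z$, let $R_j(z)$ be the sum of the $|z_i|$ after the $j$ largest are deleted. Then
$$R_{j+l}(z+z')\le R_j(z)+R_l(z'),$$
and $R_j$ does not increase when entries are removed. For sequences of functions, $R_k$ is computed pointwise with $k=k(t)$. For $z\in\mathbb R^n$, let
$$D(z)=\inf\Big\{\Big|\sum_iv_i\Big|+K\max_i|v_i|:\ v\in\mathbb R^n,\ \#\{i:v_i\ne z_i\}\le K\Big\}.$$
Let $E_n$ consist of the elements of $E$ vanishing off $T_n$. For $y\in E_n^n$, define
$$\Gamma(y)=\inf_{u,J}\Big\{\big\|k\max_i|u_i|\big\|+\big\|R_{2k}\big((y_i-u_i)_{i\notin J}\big)\big\|+\sup_fD\big((\phi_f(u_i))_{i\le n}\big)\Big\},$$
where $u\in E_n^n$ and $J\subset[n]$ with $|J|\le K$. Replacing $u$ by $u+y'-y$ shows that $\Gamma$ is Lipschitz. Write $y-m=(y_i-m)_i$.

**Lemma 2.** *Let $m,m'\in E_n$ and $S=\Gamma(y-m)+\Gamma(y-m')$. Then $\|m-m'\|\le S$ and $\|m-m'\|_F\le16S/n$.*

*Proof.* Take competitors $(u,J)$ and $(u',J')$ in the two infima. Let $\rho$ be the sum of the two corresponding functions $R_{2k}$. Put
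$$h=m'-m,\qquad b=\max_i|u_i|+\max_i|u_i'|,\qquad I=[n]\setminus(J\cup J'),$$
$$z_i=(y_i-m-u_i)-(y_i-m'-u_i')=h-u_i+u_i'.$$
On $T_n$ we have $R_{4k}((z_i)_{i\in I})\le\rho$ and $|I|-4k\ge n/2$. Hence $\min_{i\in I}|z_i|\le2\rho/n$, and so $|h|\le b+2\rho/n$. This gives the first claim. It also gives $\max_i|z_i|\le2b+2\rho/n$, whence
$$\sum_{i\in I}|z_i|\le\rho+4k(2b+2\rho/n)\le2\rho+8kb.$$

Fix $f$, and take competitors $v,v'$ in the two infima defining $D$. For at least $n-4K\ge n/2$ indices $i\in I$,
$$\phi_f(h)=\phi_f(z_i)+v_i-v_i'.$$
Sum over these indices. Since $\sum_I|\phi_f(z_i)|\le\|\sum_I|z_i|\|$, we get
$$\frac n2|\phi_f(h)|\le2\|\rho\|+8\|kb\|+\Big|\sum_{i\le n}v_i\Big|+\Big|\sum_{i\le n}v_i'\Big|+4K\big(\max_i|v_i|+\max_i|v_i'|\big).$$
Taking infima bounds the left side by $8S$. ∎

Given the sample $\omega_1,\dots,\omega_n$, put $X_i=x(\omega_i)1_{T_n}$ and $\mathbf X=(X_i)_i$. Choose $\hat m\in E_n$ with
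$$\Gamma(\mathbf X-\hat m)\le2\inf_{m\in E_n}\Gamma(\mathbf X-m).$$
This can be done measurably, using a fixed dense sequence in $E_n$. If the infimum is positive, take the first suitable term. If it is zero, take for each $j$ the first term with value below $1/j$. These terms form a Cauchy sequence by Lemma 2, and we take its limit. By Lemma 2,
$$\|\hat m-m\|_F\le48\,\Gamma(\mathbf X-m)/n\qquad\text{for every }m\in E_n.\tag{3}$$

## 3. Proof of Theorem 1

Write $\tau_a(y)=\max(-a,\min(y,a))$, and let $\varepsilon_i$ be independent random signs.

**Lemma 3.** *Let $Y_1,\dots,Y_n$ be i.i.d., real and centred, with variance $s^2$. Let $2\le k\le n$, $a=s\sqrt{n/k}$ and $U_i=\tau_a(Y_i)$. Then $\mathbb E|Y_1-U_1|\le s\sqrt{k/n}$. Moreover, each of $\sum U_i$, $\sum\varepsilon_iU_i$ and $R_k(Y-U)$ has $L_k$ norm at most $Cs\sqrt{kn}$.*

*Proof.* Assume $s>0$. First, $\mathbb E|Y_1-U_1|\le s^2/a=s\sqrt{k/n}$, so $|\mathbb E\sum U_i|\le s\sqrt{kn}$. By Bernstein's inequality, the two sums, once centred, have $L_k$ norm at most $C(s\sqrt{kn}+ka)=2Cs\sqrt{kn}$.

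Let $N=\#\{i:|Y_i|>a\}$, and let $A$ be the $k$-th largest of the $|Y_i|$. Then $R_k(Y-U)\le AN$. The variable $N$ is binomial with mean at most $k$, so $\|N\|_{L_{3k}}\le Ck$. Also
$$\Pr(A>\lambda a)\le\binom nk\Big(\frac k{n\lambda^2}\Big)^k\le(e/\lambda^2)^k,$$
so $\|A\|_{L_{3k/2}}\le Ca$. Hölder's inequality finishes the proof. ∎

We use two theorems of Talagrand.

* **Control by two points** [T1, Theorem 3.1.1]. For measurable $\mathcal S\subset\Omega^n$, let $d(\omega)=\min_{\omega',\omega''\in\mathcal S}\#\{i:\omega_i\notin\{\omega_i',\omega_i''\}\}$. Then $\Pr^*(d\ge r)\le2^{-r}\Pr(\mathcal S)^{-2}$.
* **Concentration** [T2; BLM, Ch. 12]. For a countable class of functions with $|g|\le1$ and $nPg^2\le V$, let $Z=\sup_g|\sum_i(g(\omega_i)-Pg)|$. Then $Z\le C(\mathbb EZ+V+r)$ with probability at least $1-e^{-r}$.

Since $E$ is separable, the suprema to which we apply the second result reduce to a countable weak\*-dense set of functionals.

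### Part (a)

Put $\mu_n=\mu1_{T_n}$ and $Y_i=X_i-\mu_n$, using the uncontaminated sample. Let $U_i(t)$ be $Y_i(t)$ clipped at $s(t)\sqrt{n/k(t)}$. Lemma 3 and (2) give
$$\begin{gathered}\big\|k\max_i|U_i|\big\|\le\sqrt n\,\|\sqrt k\,s\|,\\ \mathbb E\Big\|\sum U_i\Big\|+\mathbb E\Big\|\sum\varepsilon_iU_i\Big\|+\mathbb E\|R_k(Y-U)\|\le CM\sqrt n\,\|\sqrt k\,s\|.\end{gathered}\tag{4}$$
Off $T_n$ we have $1\le4\sqrt{k/n}$. Regularity and Minkowski's integral inequality therefore give
$$|Pf-\phi_f(\mu_n)|\le4\Lambda/\sqrt n,\qquad\|\phi_f(Y_1)\|_{L_2}\le\sigma_n:=\sigma+4\Lambda/\sqrt n.\tag{5}$$
By Fubini's theorem and Lemma 3,
$$\mathbb E\phi_f(Y_1)=0,\qquad\mathbb E|\phi_f(U_1-Y_1)|\le\Lambda/\sqrt n.\tag{6}$$
We bound $\Gamma(\mathbf X-\mu_n)$ by taking $u=U$. Its first term is at most $\Lambda\sqrt n$ by (4).

*The second term.* By (4), the set $\mathcal S=\{\|R_k(Y-U)\|\le C\Lambda\sqrt n\}$ has probability at least $1/2$. So, with probability at least $1-4\cdot2^{-K/2}$, there is a set $J$ of at most $K/2$ indices outside which each observation agrees with the corresponding entry of one of two samples in $\mathcal S$. Split $[n]\setminus J$ accordingly, and delete at each $t$ the $k(t)$ largest entries of each part. This yields
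$$\|R_{2k}((Y_i-U_i)_{i\notin J})\|\le2C\Lambda\sqrt n.$$

*The third term.* We may assume $\Lambda>0$, since otherwise $U=0$. Coordinatewise clipping can destroy cancellations, so $\phi_f(U_1)$ may have variance much larger than $\sigma^2$. A second clipping, together with (6), repairs this. The clipped process is then handled as in [LM2, OR].

For a large absolute constant $L\ge1$, set
$$Q=L\big(\sigma_n\sqrt{n/K}+\Lambda\sqrt n/K\big),\qquad v_i(f)=\tau_Q(\phi_f(U_i)).$$
For real $\alpha,\beta$ we have
$$\tau_Q(\alpha+\beta)^2\le2\alpha^2+2Q|\beta|,\qquad|\tau_Q(\alpha+\beta)-\alpha|\le\alpha^2/Q+|\beta|.$$
Take $\alpha=\phi_f(Y_1)$ and $\beta=\phi_f(U_1-Y_1)$. By (5) and (6),
$$n\,\mathbb Ev_1(f)^2\le4KQ^2/L,\qquad n|\mathbb Ev_1(f)|\le2KQ/L.$$

Let $Z_j=\sup_f|\sum_i(v_i(f)/Q)^j|$ for $j=1,2$. The function $(\tau_Q/Q)^j$ is bounded by 1, vanishes at 0, and is $2/Q$-Lipschitz. Symmetrization, contraction [LT, Theorem 4.12] and (4) give
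$$\mathbb EZ_j\le4K/L+C\Lambda\sqrt n/Q\le C'K/L.$$
Apply concentration with $V=4K/L$ and $r=K/L$. If $L$ is large enough, then $Z_1,Z_2\le K$ with probability at least $1-2e^{-K/L}$.

On this event, $Z_2\le K$ shows that for each $f$ at most $K$ indices have $v_i(f)\ne\phi_f(U_i)$. Hence $D((\phi_f(U_i))_i)\le QZ_1+KQ\le2KQ$ for all $f$.

Altogether, with probability at least $1-6e^{-cK}$,
$$\Gamma(\mathbf X-\mu_n)\le C\sqrt n\,(\Lambda+\sigma\sqrt K).$$
If up to $K/2$ observations are replaced, add their indices to $J$ and keep the same $U$. The bound is unchanged. Now (3) and (5) prove (a).

### Part (b)

For $m\in E_n$ and $u\in E_n^n$, put
$$\Psi(m,u)=\big\|k\max_i|u_i|\big\|+\|R_k(\mathbf X-m-u)\|+\Big\|\sum u_i\Big\|.$$
Taking $J=\emptyset$ and $v_i=\phi_f(u_i)$ shows that $\Gamma(\mathbf X-m)\le(K+1)\Psi(m,u)$.

The jointly measurable function $x$ involves only a countably generated $\sigma$-field on $\Omega$. Let $\mathcal A_j$ be increasing finite $\sigma$-fields generating it. Put $x_j(\cdot,t)=\mathbb E[x(\cdot,t)\mid\mathcal A_j]$, and let $s_j(t)$ be the standard deviation of $(x-x_j)(\cdot,t)$. Then $s_j\le s$, and $s_j\to0$ by martingale convergence. Hence
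$$\eta_j:=\|\sqrt k\,s_j\|\to0.$$
Also, $x_j$ takes finitely many values in $E$, and Cauchy–Schwarz gives $|x_j-\mu|\le C_js$ for some finite $C_j$.

Fix $j$ and let $\bar x_j=n^{-1}\sum_ix_j(\omega_i)$. Now let $Y_i=(x-x_j)(\omega_i)1_{T_n}$, and let $U_i$ be $Y_i$ clipped at $s_j\sqrt{n/k}$. Choose
$$m=\bar x_j1_{T_n},\qquad u_i=U_i+(x_j(\omega_i)-\bar x_j)1_{T_n}.$$
Then $X_i-m-u_i=Y_i-U_i$ and $\sum u_i=\sum U_i$. By (4) with $s_j$ in place of $s$,
$$\mathbb E\Psi(m,u)\le CM\sqrt n\,\eta_j+2C_j\|ks1_{T_n}\|.$$
The function $n^{-1/2}ks1_{T_n}$ is dominated by $\sqrt k\,s$ and tends to zero pointwise. So the last term is $o(\sqrt n)$. Similarly,
$$\sqrt n\,\|\bar x_j-m\|\le4\|\sqrt k\,(|\mu|+C_js)1_{T\setminus T_n}\|\to0.$$
Thus (3) gives
$$\limsup_{n\to\infty}\sqrt n\,\mathbb E\|\hat m-\bar x_j\|_F\le CKM\eta_j.\tag{7}$$

By the finite-dimensional CLT, $(\sqrt n\,\phi_f(\bar x_j-\mu))_f$ converges weakly in $\ell_\infty(F)$ to a Gaussian vector $G_j$. All these variables lie in one separable closed subspace, the closure of the image of $E$. By (7), the laws of the $G_j$ are Cauchy in the bounded Lipschitz metric, and $\sqrt n(\hat P_n-P)$ converges to their tight limit. Finally, $\|f-\phi_f(x_j)\|_{L_2(P)}\le\|s_j\|\to0$, so this limit is the law of $G_P$. ∎

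**Remark (an explicit estimator for the CLT).** For $t\in T_n$, let $\tilde m(t)$ be the average of the $X_i(t)$ after deleting the $k(t)$ largest and $k(t)$ smallest. Put $\tilde m=0$ elsewhere. Then $\tilde m$ also satisfies (b).

To see this, fix $m,u,t$ and put $b=\max_i|u_i|$. The trimmed sum is 1-Lipschitz for the $\ell_1$ norm. The vector $\mathbf X-m$ is at $\ell_1$ distance $R_k(\mathbf X-m-u)$ from a vector that differs from $u$ in at most $k$ places. Clipping that vector at $b$ preserves its trimmed sum and brings it within $2kb$ of $u$. Hence
$$(n-2k)|\tilde m-m|\le R_k(\mathbf X-m-u)+4kb+\Big|\sum u_i\Big|.$$
So $\|\tilde m-m\|\le C\Psi(m,u)/n$, which is all the proof of (b) needs.

## 4. Lattices and arbitrary classes

### Proof of Theorem A

The implication 2 ⇒ 3 is immediate, and 3 ⇒ 1 follows from Theorem B(a), proved below. It remains to prove the assertions for a $q$-concave lattice.

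Such a lattice is order continuous. Being separable, it can be represented as a function space $E$ on a separable probability space $(T,\nu)$, with continuous inclusions $L_\infty\subset E\subset L_1$ [LTz, §1.a and Theorem 1.b.14]. Take $k\equiv\lceil q\rceil$. For simple $\xi$, (2) follows from $q$-concavity. It extends to bounded $\xi$ by conditioning on finite $\sigma$-fields and using Jensen's inequality, and then to all $\xi$ by monotone convergence.

Let $A_l$ be the conditional expectations onto increasing finite $\sigma$-fields that generate the measure algebra of $T$. Take $\Omega=B$, let $F$ be the dual unit ball, and put $\phi_f=f$. Define $x(z,t)=\lim_lA_lz(t)$, or $0$ if there is no finite limit. This is a jointly measurable version of $z(t)$.

We check that every pre-Gaussian law is regular. For almost every $t$, the jointly Gaussian sequence $A_lG(t)$ converges almost surely, hence in $L_2$. Each map $z\mapsto A_lz(t)$ is a continuous linear functional, so the sequence $A_l(X-\mu)(t)$ has the same covariances and also converges in $L_2$. Therefore $X(t)$ has mean $\mu(t)$ and standard deviation
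$$s(t)=\|G(t)\|_{L_2}=\sqrt{\pi/2}\,\mathbb E|G(t)|.$$
Since $|G|$ is Bochner integrable, $s\in E$ and $\|s\|\le\sqrt{\pi/2}\,w$.

For $n\ge16\lceil q\rceil$ we have $T_n=T$ and $\Lambda=M\sqrt{\lceil q\rceil}\,\|s\|$. Theorem 1(a) with $K=\lceil C\log(1/\delta)+2\epsilon n\rceil$ gives (1). Theorem 1(b) gives the CLT, because $B$ is isometric to a closed subspace of $\ell_\infty(F)$. ∎

By the Remark, trimming just $\lceil q\rceil$ values from each end in every coordinate already gives the CLT for all pre-Gaussian laws.

### Proof of Theorem D

Let $T$ be the disjoint union of the following levels, with counting measure.

* Level 0 is a single point $t_0=t_0(f)$, with $x(\cdot,t_0)=\pi_0f$.
* Level $l\ge1$ consists of the triples $t_l(f)=(l,\pi_lf,\pi_{l-1}f)$, with $x(\cdot,t_l(f))=\pi_lf-\pi_{l-1}f$.

Level $l$ has at most $2^{2^{l+1}}$ points. Put $k=2^{l+2}$ on it. Let $E$ be the completion of the finitely supported sequences under
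$$\|z\|=\sup_f\sum_l|z(t_l(f))|,$$
and let $\phi_f(z)=\sum_lz(t_l(f))$. This space is separable and order continuous. Under the hypothesis of (2), for $\lambda\ge2$,
$$\Pr(\exists t:|\xi(t)|>\lambda h(t))\le\sum_{l\ge0}(2/\lambda^2)^{2^{l+1}}\le C\lambda^{-4}.$$
So (2) holds with an absolute constant $M$.

For $l\ge1$, both $|\mu|$ and $s$ at $t_l(f)$ are at most $\|f-\pi_lf\|_{L_2}+\|f-\pi_{l-1}f\|_{L_2}$. Also $s(t_0)\le\sigma$, and $t_0\in T_n$ for $n\ge64$. If $\gamma_j(P)\to0$, it follows that $P$ is regular and $\Lambda\le C(\gamma_0(P)+\sigma)$. Apply Theorem 1 with $K=\lceil C\log(1/\delta)\rceil$.

The deviation bound needs only $\gamma_0(P)<\infty$. Indeed, the proof of Theorem 1(a) involves coordinates outside $T_n$ only through (5). Here $\phi_f(x1_{T_n})=\pi_lf$ for an $l$ with $2^l>n/128$, and $\|f-\pi_lf\|_{L_2}\le C\gamma_0(P)/\sqrt n$. So (5) holds with $\Lambda$ replaced by $C(\gamma_0(P)+\sigma)$. ∎

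## 5. Proof of Theorem B

We hide a low-degree polynomial and reveal it on random hyperplanes. The construction is related in spirit to the learning counterexample of [DKRZ] and to the use of Reed–Muller codes in [B+].

**Lemma 4.** *Let $n\ge2$ be a power of two. There are a finite-dimensional Euclidean space $(H,|\cdot|)$, a norm $\|\cdot\|_0\le|\cdot|$, a centred Gaussian vector $G$, and a finite family of laws $P_g$ with means $u_g$, such that:*

1. *Every $P_g$ has the covariance of $G$. Also $\mathbb E|G|\le2\sqrt n$ and $\mathbb E\|G\|_0\le2$.*
2. *Under every $P_g$, almost surely $|X|\le2\sqrt n$ and $\|X\|_0\le2$.*
3. *Let $g$ be uniform and let $\mathbf X$ be an $n$-sample from $P_g$. There is a random $g'$ such that $(g',\mathbf X)$ has the law of $(g,\mathbf X)$ and $\Pr(\|u_g-u_{g'}\|_0\ge1/8)\ge1/16$.*

*Proof.* Let $\mathbb F$ be the field with $n$ elements, and let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character. For $b\ge2$, put $N=n^b$ and $H=L_2(\mathbb F^b)$, with the uniform probability measure. Let $\mathcal G$ be the space of polynomials over $\mathbb F$ in $b$ variables of degree at most $n$. Then $\log|\mathcal G|\le(b+1)^n\log n$. Define
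$$u_g=\chi\circ g,\qquad\|y\|_0=\max\Big\{\max_{g\in\mathcal G}|\langle y,u_g\rangle|,\ |y|/N\Big\}.$$
Let $a$ be a uniformly random nonconstant affine function on $\mathbb F^b$, and let $\varepsilon$ be an independent sign. Define $\beta\in(0,1]$ by $1+\beta^2=(N-1)/(N-n)$. Let $P_g$ be the law of
$$X=n(1+\beta\varepsilon)1_{\{a=0\}}u_g.$$
The set $\{a=0\}$ has measure $1/n$, which proves item 2.

For distinct $z,z'\in\mathbb F^b$,
$$\Pr(a(z)=0)=\frac1n,\qquad\Pr(a(z)=a(z')=0)=\frac{N-n}{n^2(N-1)}.$$
So $X$ has mean $u_g$ and uncorrelated coordinates of variance $v=n(1+\beta^2)-1\le2n$. Let $G$ have independent $\mathcal N(0,v)$ coordinates. Then $\mathbb E|G|\le\sqrt v$ and
$$\mathbb E\|G\|_0\le\sqrt{2v\log(2|\mathcal G|)/N}+\sqrt v/N.$$
This tends to zero as $b\to\infty$, which proves item 1 for large $b$.

For item 3, let $(a_i,\varepsilon_i)_{i\le n}$ generate the sample. Take an independent uniform $\zeta\in\mathbb F$ and put
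$$g'=g+\zeta\prod_{i=1}^na_i.$$
Given $\zeta$ and all $(a_i,\varepsilon_i)$, the polynomial $g'$ is uniform on $\mathcal G$. It agrees with $g$ on every $\{a_i=0\}$, so it produces the same sample. This proves the equality of laws.

The variable $W=\langle u_g-u_{g'},u_g\rangle$ lies in $[0,2]$ and is at most $\|u_g-u_{g'}\|_0$. Averaging over $\zeta$ first gives $\mathbb EW=(1-1/n)^n\ge1/4$. Hence $\Pr(W\ge1/8)\ge1/16$. ∎

**Combining scales.** Apply Lemma 4 along a sequence $n_j\to\infty$, obtaining $H_j$, $G_j$ and $X^{(j)}\sim P_{g_j}$. Suppose there are linear maps $S_j:H_j\to B$ and numbers $\alpha_j$ with
$$\|S_jy\|\ge\alpha_j\|y\|_0,\qquad\|S_jX^{(j)}\|\le C2^{-j},\qquad\mathbb E\|S_jG_j\|\le C2^{-j},\qquad\alpha_j/r_{n_j}\to\infty.\tag{8}$$
For each sequence $(g_j)$, consider $X=\sum_jS_jX^{(j)}$ with independent summands. These laws are supported in one ball. All have the covariance of $\sum_jS_jG_j$, with the $G_j$ independent.

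Choose the $g_j$ independently and uniformly. For a sample of size $n_j$, replacing $g_j$ by $g_j'$ preserves the sample and the joint law of parameter and sample. With probability at least $1/16$, it moves the mean by at least $\alpha_j/8$. So every estimator satisfies, on average over the parameter,
$$\Pr(\|\hat\mu_{n_j}-\mu\|\ge\alpha_j/16)\ge1/32.$$
By the reverse Fatou lemma, for some fixed parameter the upper limit of these probabilities is at least $1/32$. For that law the error is not $O_P(r_n)$. It remains to arrange (8).

**Part (a).** By the Maurey–Pisier theorem [MP], a space without finite cotype contains every $\ell_\infty^N$ almost isometrically. Hence it contains every finite-dimensional normed space with distortion at most 2. Choose $n_j$ with $r_{n_j}\le4^{-j}$, put $\alpha_j=2^{-j}$, and choose $S_j$ with $\alpha_j\|y\|_0\le\|S_jy\|\le2\alpha_j\|y\|_0$. Then (8) holds.

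**Part (b).** We use $\theta$-Hilbertian spaces in the sense of Pisier. For $j\ge2$, put $\theta_j=1-1/j$ and $n_j=2^{4j^2}$. Extend the two norms on $H_j$ to complex vectors by the same formulas. Let $\|\cdot\|_j$ be the restriction to real vectors of the complex interpolation norm $[\|\cdot\|_0,|\cdot|]_{\theta_j}$. By standard properties of interpolation [BL, Chs. 4–5],
$$\|y\|_0\le\|y\|_j\le\|y\|_0^{1-\theta_j}|y|^{\theta_j}.$$
Thus $\|X^{(j)}\|_j$ and, by Hölder's inequality, $\mathbb E\|G_j\|_j$ are at most $2n_j^{\theta_j/2}$.

Let $B$ be the $\ell_2$-sum of the spaces $(H_j,\|\cdot\|_j)$. Let $S_j$ be the inclusion multiplied by $\alpha_j=2^{-j}n_j^{-\theta_j/2}$. Since $\alpha_j\sqrt{n_j}=2^j$, (8) holds with $r_n=n^{-1/2}$.

To verify the geometry of $B$, consider the inequality
$$(\|y\|^q+\|z\|^q)^{1/q}\le\big(\tfrac12\|y+z\|^2+\tfrac12\|y-z\|^2\big)^{1/2}.\tag{9}$$
It holds with $q=\infty$ for every norm, and with $q=2$ for a Hilbert norm. Interpolating the linear map $(y+z,y-z)\mapsto(y,z)$ gives it for $\|\cdot\|_j$ with $q=2/\theta_j$, and hence with every larger $q$. After squaring, the triangle inequality in $\ell_{q/2}^2$ shows that (9) passes to $\ell_2$-sums.

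So $B$ satisfies (9) with $q=4$ and is uniformly convex. For every $q>2$, a subspace of finite codimension satisfies (9). On that subspace, induction gives $\sum\|z_i\|^q\le\mathbb E\|\sum\varepsilon_iz_i\|^q$. Hence $B$ has cotype $q$. ∎

## 6. Proof of Theorem C

**Upper bounds.** The bound for $\ell_q$ follows from (1). At constant confidence it also follows from the argument in [A+].

For $\ell_\infty^d$, we use coordinatewise median of means and a net argument as in [LM1]. Let $K$ be the least odd integer above $32\log d/\log\log d$. Form $K$ blocks of size $\lfloor n/K\rfloor$. Let $Y_1,\dots,Y_K$ be the centred block means, rescaled to have the covariance of $X$.

For i.i.d. centred $Z_1,\dots,Z_K$ of variance at most $v^2$, and $t\ge1$, Chebyshev's inequality and a union bound give
$$\Pr\big(\#\{i:|Z_i|>tv\}\ge K/4\big)\le2^Kt^{-K/2}.\tag{10}$$
By Sudakov's inequality [LT, Theorem 3.18], there is a map $\pi:[d]\to[d]$ with at most $e^K$ values such that $\|G(j)-G(\pi j)\|_{L_2}\le Cw/\sqrt K$ for all $j$.

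Apply (10) to the variables $Y_i(\pi j)$, with $t$ a large constant and $v=\sigma\le Cw$. Apply it also to $Y_i(j)-Y_i(\pi j)$, with $t=\sqrt K$. For large $d$, the total failure probability is at most
$$1/6+d\,2^KK^{-K/4}\le1/3.$$
Outside this event, for every $j$, more than half of the $|Y_i(j)|$ are at most $Cw$. So the median of means has error at most $Cw\sqrt{K/n}$.

**Lower bounds.** Let $d\ge16$ and $0<\lambda\le1/2$. Put $h=\log d/(4\log(1/\lambda))$ and $\alpha=h/n$, and assume $h\le n$. Let $P_j$ have independent Bernoulli coordinates, with mean $\alpha$ in coordinate $j$ and $\lambda\alpha$ in the other $d-1$. Let $P_0$ have all means equal to $\lambda\alpha$. Then
$$\mathrm{KL}(P_j^{\otimes n}\,\|\,P_0^{\otimes n})\le n\alpha\log(1/\lambda)=\tfrac14\log d.$$
By Fano's inequality, any guess of $j$ fails with average probability at least $1/2$. The means are $\alpha/2$-separated in every $\ell_q$ norm. So every estimator has error at least $\alpha/4$, with probability at least $1/2$, under some $P_j$. If $w\le2\sqrt\alpha$ for these laws, it follows that $\kappa_n\ge\sqrt h/8$.

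* In $\ell_\infty^d$, we have $w\le\sqrt\alpha+\sqrt{2\lambda\alpha\log(2d)}$. Take $\lambda=1/(2\log(2d))$. Then $h\asymp\log d/\log\log d$.
* In $\ell_q$, we have $w\le\sqrt\alpha+d^{1/q}\sqrt{q\lambda\alpha}$. Take $d=\lceil q^q\rceil$ and $\lambda=1/(4q^3)$. Then $h\asymp q$.

In both cases $w\le2\sqrt\alpha$, and $h\le n$ by the assumption on $n$. ∎

## 7. Scope

The estimator $\hat m$ depends on the confidence level. This is unavoidable for sub-Gaussian bounds even on the real line [DLLO]. I make no claim that $\hat m$ can be computed efficiently, although the trimmed mean $\tilde m$ requires only sorting. I do not characterize the general Banach spaces satisfying statement 2 of Theorem A. Theorem B shows that finite cotype is necessary, and that 2 is the only cotype exponent that is sufficient by itself.
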